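\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}_{\mathbb{R}}}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\ddc}{dd^{c}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ui}{\mathsf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{Div}
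\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[Fluctuations of random zeros for semipositive line bundles]{Fluctuations of random zeros for semipositive line bundles: number variance and a sharp criterion for the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros of Gaussian holomorphic sections of high powers of a semipositive line bundle on a compact or punctured Riemann surface. Liu and Zielinski obtained the number variance and a central limit theorem for test functions that are harmonic near the points where the curvature vanishes. We treat all smooth test functions. When the curvature vanishes to finite order, we find the leading term of the variance, give a necessary and sufficient condition for asymptotic normality, and describe the limit laws. The central limit theorem always holds if the curvature vanishes at most to second order, and it can fail at a point of order four.
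\end{abstract}

\keywords{Riemann surface; semipositive line bundle; Bergman kernel; random zeros; number variance; central limit theorem}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine how the vanishing of the curvature of a semipositive line bundle affects the fluctuations of random zeros in the semi-classical limit.

For positive line bundles these fluctuations are Gaussian. Sodin and Tsirelson \cite{ST} proved this for the three homogeneous models in dimension one. Shiffman and Zelditch \cite{SZ08,SZ10} computed the variance and proved asymptotic normality of smooth statistics on compact K\"ahler manifolds. There are extensions to noncompact manifolds \cite{DLM}, to sequences of positive line bundles \cite{BG}, and, by the recent work of Guo \cite{Guo}, to common zeros and counting statistics.

For a semipositive line bundle on a compact Riemann surface whose curvature vanishes to finite order, Marinescu and Savale \cite{MS1,MS2} obtained the pointwise expansion of the Bergman kernel and the equidistribution of random zeros. Chiang \cite{Chi} has since localized the expansion and extended it to a class of degenerate points in higher dimension. Liu and Zielinski \cite{LZ} treated punctured surfaces and proved a variance formula and a central limit theorem. Their test functions are harmonic near the vanishing points, so that only the positive locus enters the fluctuations, and they raised the problem of identifying the contribution of the vanishing points. We solve this problem for smooth statistics. The vanishing points can dominate the variance, and they can destroy asymptotic normality.

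The closest results in the plane are due to Buckley, Massaneda and Ortega-Cerd\`a \cite{BMO}. For Fock spaces attached to a doubling measure, they give the order of the variance in the form that appears in Theorem \ref{thm:var}\,(i). Their central limit theorem assumes that the measure is locally flat, which excludes zeros of a continuous density. Nazarov and Sodin \cite{NS} found non-normal fluctuations for the Gaussian entire function and rough test functions; here the test function is smooth and the effect comes from the metric. Gaussian entire functions of the kind that arises in Example \ref{ex:branched} were studied from the point of view of rigidity in \cite{GK,KN}.

Our proofs use neither a spectral gap nor the Sodin--Tsirelson criterion. The Bergman kernel is controlled by $L^2$-estimates for $\db$. Normality comes from the second order Poincar\'e inequality of Chatterjee \cite{Cha} and Nourdin--Peccati--Reinert \cite{NPR}. Its failure is proved by a change of measure, obtained by perturbing the metric of the line bundle.

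We now describe the setting and state the results.

\subsection{Semipositive line bundles and random zeros}\label{ss:setting}

Let $\overline\Sigma$ be a compact connected Riemann surface, and let $\Sigma$ be obtained from it by removing finitely many points, possibly none. Fix a Hermitian form $\omega$ on $\Sigma$, a holomorphic line bundle $L$ on $\overline\Sigma$ with a Hermitian metric $h$ that is smooth on $\Sigma$, and a Hermitian holomorphic line bundle $(E,h^E)$ on $\Sigma$. Put
\[
\cc=\frac{\ui R^L}{\omega},\qquad \mu=c_1(L,h)=\frac{\cc}{2\pi}\,\omega,\qquad \ddc=\frac{\ui}{2\pi}\partial\db .
\]
As in \cite{LZ}, we assume the following.
\begin{enumerate}
\item[($\alpha$)] Near each puncture, $|1|^2_h=\bigl|\log|z|^2\bigr|$ in a suitable coordinate and trivialization, $\cc=1$, and $(E,h^E)$ is trivial.
\item[($\beta$)] $\cc\geqslant0$ on $\Sigma$, and $\cc\not\equiv0$.
\end{enumerate}
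Set $\rho_x=2+\ord_x\cc\in\{2,4,\dots,\infty\}$, $\Sigma_2=\{\cc>0\}$ and $\Sigma_*=\{\cc=0\}$. A compact set $K\subset\Sigma$ has \emph{type $\rho$} if $\max_{x\in K}\rho_x=\rho<\infty$. It then has a compact neighbourhood of the same type. In \cite{LZ} every $\rho_x$ is assumed finite; we require this only where it is stated.

Let $H_p$ be the finite-dimensional space of holomorphic sections of $L^p\otimes E$ on $\Sigma$ that are square-integrable for $h_p=h^{p}\otimes h^E$ and $\omega$. Let $B_p(x,y)$ be its Bergman kernel, and put
\[
B_p(x)=B_p(x,x),\qquad N_p(x,y)=\frac{|B_p(x,y)|}{\sqrt{B_p(x)B_p(y)}} .
\]
Let $\bS_p$ be the standard complex Gaussian vector of $H_p$. Throughout, $\varphi\in\cC^2_c(\Sigma,\R)$ is a test function with
\[
\ddc\varphi=f\,\omega,\qquad f\not\equiv0,
\]
and we study
\[
Y_p=\bigl\langle[\Div(\bS_p)],\varphi\bigr\rangle,\qquad \sigma_p^2=\Var[Y_p],\qquad \widehat Y_p=\frac{Y_p-\E[Y_p]}{\sigma_p}.
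\]
The symbols $\lesssim$ and $\asymp$ denote inequalities for $p\gg1$, with constants independent of $p$ and of the points involved.

\subsection{Uniform estimates and local models for the Bergman kernel}

Let $\bB(x,r)$ denote the geodesic ball. The natural length scale at $x$ is
\[
r_p(x)=\inf\{r>0:\ p\,\mu(\bB(x,r))\geqslant1\}.
\]
It is a $1$-Lipschitz function of $x$, and $p\,r_p(x)^2\to2/\cc(x)\in\,]0,\infty]$ as $p\to\infty$.

\begin{theorem}[Uniform estimates]\label{thm:berg}
Let $K$ have type $\rho$. For $x,y\in K$,
\begin{gather}
B_p(x)^{1/2}\asymp r_p(x)^{-1}\asymp\sum_{j=0}^{\rho-2}\bigl(p\,|\nabla^j\cc(x)|\bigr)^{\frac1{j+2}},\label{eq:diag}\\
1-N_p(x,y)^2\asymp\min\Bigl\{1,\frac{\dist(x,y)^2}{r_p(x)^2}\Bigr\}.\label{eq:sep}
\end{gather}
\end{theorem}

Estimates like \eqref{eq:diag} go back to Catlin \cite{Cat} and Christ \cite{Chr}; see also \cite{MO} and \cite[Section 3.1]{MS2}. We include a proof because we need them uniformly in a family of perturbed metrics.

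The local models are as follows. Let $P\geqslant0$ be a nonzero polynomial on $\R^2\cong\C$. Choose a real polynomial $\phi_P$ with $\Delta\phi_P=2P$, where $\Delta=\partial_1^2+\partial_2^2$. Let $\cF_P$ be the space of entire functions in $L^2(e^{-\phi_P}\dA)$, with reproducing kernel $\cK_P$, and put
\[
B_P(Z,Z')=\cK_P(Z,Z')\,e^{-(\phi_P(Z)+\phi_P(Z'))/2}.
\]
Define $B_P(Z)$ and $N_P$ as before. Let $W_P$ be the Gaussian entire function with covariance $\cK_P$, divided by $\cK_P(Z,Z)^{1/2}$. The measure $P\dA$ is doubling, with a constant depending only on $\deg P$. By \cite[Theorem 1.1 and Proposition 2.10]{MO} (see also \cite[Section 2.2]{BMO}), $B_P(Z)>0$ and
\begin{equation}\label{eq:MO}
N_P(0,Z)\leqslant C\exp\bigl(-(|Z|/r_P)^{\eps}\bigr),\qquad\text{where }\int_{|Z|<r_P}P\dA=1,
\end{equation}
with $C,\eps>0$ depending only on $\deg P$. For a real polynomial $Q$ set
\begin{align*}
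\cV(P,Q)&=Q(0)\int_\C\Li_2\bigl(N_P(0,Z)^2\bigr)\,Q(Z)\dA,\\
X(P,Q)&=\lim_{R\to\infty}\int_{|Z|<R}Q\,\bigl(\log|W_P|^2+\gamma\bigr)\dA .
\end{align*}
Here $\Li_2(u)=\sum_{k\geqslant1}u^k/k^2$ and $\gamma$ is Euler's constant. The limit exists in mean square when $\int Q^2/B_P\dA<\infty$, by Lemma \ref{lem:schur}.

For $x$ in a compact set, we fix a holomorphic chart $\kappa_x$ centred at $x$ with $\kappa_x^*\omega=\mathrm{dA}$ at the origin. These charts are obtained by translating and dilating those of a finite atlas, measurably in $x$.

\subsection{Number variance}

Set
\[
V_p=\int_\Sigma f^2r_p^2\,\omega,\qquad \cI(\varphi)=2\pi\zeta(3)\int_\Sigma\frac{f^2}{\cc}\,\omega\ \in\,]0,\infty],
\]
with the convention $0/0=0$. In the notation of \cite{LZ}, $\cI(\varphi)=\frac{\zeta(3)}{4\pi^2}\int|\mathscr L(\varphi)|^2c_1(L,h)$. Theorems 1.5.2 and 1.5.3 of \cite{LZ} state that if all $\rho_x$ are finite, $\varphi\in\cC^3_c$ and $f\equiv0$ near $\Sigma_*$, then $\widehat Y_p$ is asymptotically normal and $p\sigma_p^2=\cI(\varphi)+\mathcal O(p^{-1/2+\eps})$. This is the case $\rho=2$ of the hypothesis
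\begin{equation}\tag{H}\label{H}
\supp f\text{ has type }\rho,\qquad \varphi\in\cC_c^{n+2}(\Sigma,\R),\quad n:=\rho/2 .
\end{equation}
In the setting of \cite{LZ}, every smooth test function satisfies \eqref{H} for some $\rho$.

Let $Q_x$ be the Taylor polynomial of degree $n-1$ of $f\circ\kappa_x$. Let $P_x$ be the Taylor polynomial of degree $\rho-1$ of $\cc\circ\kappa_x$ plus $A_0|Z|^\rho$, where the constant $A_0$ is so large that $P_x\geqslant0$ for all $x\in\supp f$.

\begin{theorem}[Number variance]\label{thm:var}
Assume \eqref{H}. As $p\to\infty$,
\begin{enumerate}[label=(\roman*)]
\item $\sigma_p^2\asymp V_p$;
\item $\displaystyle\sigma_p^2=(1+o(1))\int_{\supp f}\cV(pP_x,Q_x)\,\omega(x)$;
\item $p\,\sigma_p^2\to\cI(\varphi)$, whether $\cI(\varphi)$ is finite or not.
\end{enumerate}
\end{theorem}

\subsection{Central limit theorem and limit laws}

Consider the Lindeberg-type ratio
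\[
\lambda_p=V_p^{-1/2}\,\sup_\Sigma|f|\,r_p^2 .
\]
By \eqref{eq:diag}, its order of magnitude is explicit in terms of $f$ and the jets of $\cc$. Our main result is the following. We write $d_W$ for the Wasserstein distance of order one.

\begin{theorem}[Criterion for the central limit theorem]\label{thm:clt}
Assume \eqref{H}. Then $\widehat Y_p$ converges in distribution to $\cN(0,1)$ if and only if $\lambda_p\to0$. More precisely:
\begin{enumerate}[label=(\roman*)]
\item $d_W\bigl(\widehat Y_p,\cN(0,1)\bigr)\lesssim\lambda_p^{1/4}$.
\item If $\widehat Y_p\to Y$ in distribution along a subsequence on which $\lambda_p\not\to0$, then there is $C>0$ such that for all large $t$,
\[
\P(|Y|\geqslant t)\geqslant\exp\bigl(-C\,t^{2\rho/(\rho+2)}\bigr).
\]
In particular $Y$ is not Gaussian.
\end{enumerate}
\end{theorem}

\begin{theorem}[Limit laws]\label{thm:laws}
Assume \eqref{H}. Every subsequence of $\widehat Y_p$ has a further subsequence that converges in distribution to
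\[
\xi+\sum_jX(P_j,Q_j).
\]
Here the summands are independent, $\xi$ is a centred Gaussian variable (possibly zero), and the sum is empty, finite or countable. The polynomials satisfy $\deg P_j\leqslant\rho-2$, $\deg Q_j<n$ and $\sum_j\int Q_j^2/B_{P_j}\dA<\infty$.
\end{theorem}

The classical behaviour persists under a mere integrability condition. In case (b) below, $\cc$ may vanish to infinite order, or on an open set.

\begin{theorem}[Integrable test functions]\label{thm:energy}
Let $\varphi\in\cC^2_c(\Sigma,\R)$, and assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\supp f$ has finite type and $\cI(\varphi)<\infty$;
\item $f=g\,\cc$ with $g\in L^q(\Sigma,\mu)$ for some $q>2$.
\end{enumerate}
Then $p\,\sigma_p^2\to\cI(\varphi)$ and $\widehat Y_p\to\cN(0,1)$ in distribution.
\end{theorem}

\begin{corollary}\label{cor:four}
Assume \eqref{H}. If $\rho\leqslant4$, the central limit theorem holds. If $f(x)\neq0$ at some point with $\rho_x=\rho$, it holds if and only if $p^{4/\rho}\sigma_p^2\to\infty$.
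\end{corollary}

We do not know whether $q=2$ is allowed in (b). We do not estimate the remainder in Theorem \ref{thm:var}, and the exponent $1/4$ in Theorem \ref{thm:clt} is not claimed to be optimal.

\subsection{Contributions of vanishing points and curves}

Let $\varphi$ be smooth. For $x\in\Sigma_*$ let $m_x=\ord_xf$, and let $P^x$ and $Q^x$ be the lowest order homogeneous parts of $\cc\circ\kappa_x$ and $f\circ\kappa_x$. We call $x$ \emph{elliptic} if $\rho_x<\infty$ and $P^x>0$ on $\C\setminus\{0\}$.

\begin{theorem}[Elliptic points]\label{thm:points}
Suppose that $\Sigma_*\cap\supp f$ is a nonempty finite set of elliptic points. Let $\alpha$ be the minimum of $(4+2m_x)/\rho_x$ on this set, and let $F$ be the set of points where it is attained.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha>1$, then $\cI(\varphi)<\infty$ and Theorem \ref{thm:energy} applies.
\item If $\alpha=1$, the central limit theorem holds and
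\[
\sigma_p^2\sim2\pi\zeta(3)\,\frac{\log p}{p}\sum_{x\in F}\frac1{\rho_x}\int_0^{2\pi}\frac{Q^x(e^{\ui\theta})^2}{P^x(e^{\ui\theta})}\,d\theta .
\]
\item If $\alpha<1$, then $p^{\alpha/2}(Y_p-\E[Y_p])$ converges in distribution, together with its variance, to $\sum_{x\in F}X(P^x,Q^x)$, with independent summands. This limit is not Gaussian.
\end{enumerate}
\end{theorem}

\begin{theorem}[Curves]\label{thm:curves}
Suppose that $\Sigma_*\cap\supp f$ lies in a smooth embedded closed curve $\Gamma$, near which $\cc=a(s)y^{\rho-2}+\mathcal O(|y|^{\rho-1})$ with $a>0$ and $\rho\geqslant4$. Here $s$ is arc length and $y$ is the signed distance to $\Gamma$. If $f|_\Gamma\not\equiv0$, the central limit theorem holds and
\[
\sigma_p^2\sim\beta_\rho\,p^{-3/\rho}\int_\Gamma f^2a^{-3/\rho}\,ds,\qquad \beta_\rho=\int_\R\cV\bigl((\tau+\operatorname{Im}Z)^{\rho-2},1\bigr)\,d\tau\in\,]0,\infty[\,.
\]
\end{theorem}

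\begin{example}\label{ex:branched}
Pull back the Fubini--Study metric of $\mathcal O(1)$ by the covering $z\mapsto z^k$ of $\P^1$, keeping $\omega$ smooth. The points $0$ and $\infty$ are elliptic with $\rho_x=2k$. Let $f(0)\neq0$. For $k=2$ the variance has order $p^{-1}\log p$ and the fluctuations are Gaussian. For $k\geqslant3$ the variance has order $p^{-2/k}$ and the central limit theorem is false. The local model is a dilate of $\sum_j\eta_jZ^j/\Gamma(\frac{j+1}k)^{1/2}$, with independent standard complex Gaussian $\eta_j$. So the bound $\rho\leqslant4$ in Corollary \ref{cor:four} is sharp.

The same local behaviour occurs on punctured surfaces. Indeed, any change of $\cc$ on a compact set that preserves $\mu(\Sigma)$ is realized by a metric $he^{-u}$ with $u$ harmonic across the punctures, and $u$ can be absorbed into the trivializations in ($\alpha$).
\end{example}

\section{Logarithmic functionals of Gaussian holomorphic sections}

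This section uses no curvature assumption. Let $H$ be $H_p$, possibly with a modified metric, or $\cF_P$. We drop the indices. Outside the discrete zero set of $B$, choose a unit vector $k_x\in H$ with $|\langle s,k_x\rangle|^2=|s(x)|^2/B(x)$ for all $s\in H$. Then $W(x)=\langle\bS,k_x\rangle$ is a standard complex Gaussian variable, and
\begin{equation}\label{eq:frame}
N(x,y)=|\langle k_x,k_y\rangle|,\qquad\int|\langle s,k_x\rangle|^2B(x)\,\omega(x)=\|s\|^2 .
\end{equation}
For a real integrable function $g$ put
\[
X(g)=\int g\,\bigl(\log|W|^2+\gamma\bigr)\,\omega,\qquad\|g\|_B^2=\int\frac{g^2}B\,\omega .
\]
For $H=H_p$ we write $W_p$, $X_p(g)$ and $\|g\|_p$. Since $\E\log|W(x)|^2=-\gamma$, the Poincar\'e--Lelong formula gives
\begin{equation}\label{eq:PL}
Y_p-\E[Y_p]=X_p(f).
\end{equation}

\subsection{Upper bound for the variance}

Let $\Phi\in L^2(\R_+,e^{-u}du)$ have Laguerre coefficients $a_k$. The classical chaos expansion (see \cite[Section 2]{ST} and \cite[Section 3]{SZ08}) reads
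\begin{equation}\label{eq:cov}
\operatorname{Cov}\bigl(\Phi(|W(x)|^2),\Phi(|W(y)|^2)\bigr)=\sum_{k\geqslant1}a_k^2\,N(x,y)^{2k},
\end{equation}
and $a_k^2=k^{-2}$ for $\Phi=\log$. Hence
\begin{equation}\label{eq:chaos}
\Var[X(g)]=\iint\Li_2(N^2)\,g(x)g(y)=\sum_{k\geqslant1}\frac{I_k(g)}{k^2},\qquad I_k(g)=\iint N^{2k}g(x)g(y),
\end{equation}
where double integrals are taken against $\omega(x)\omega(y)$. Each $I_k(g)$ is nonnegative, since $N^{2k}$ is a positive definite kernel.

\begin{lemma}\label{lem:schur}
We have $\iint N^2|g(x)g(y)|\leqslant\|g\|_B^2$. Consequently
\[
\Var\Bigl[\int g\,\Phi(|W|^2)\,\omega\Bigr]\leqslant\|g\|_B^2\int_0^\infty\Phi(u)^2e^{-u}du,\qquad\Var[X(g)]\leqslant\zeta(2)\,\|g\|_B^2 .
\]
Also $\Var[X(g)]\leqslant\zeta(2)\bigl(\int|g|\,\omega\bigr)^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:frame}, $\int N(x,y)^2B(y)\,\omega(y)=1$. The first claim now follows from
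\[
2|g(x)g(y)|\leqslant g(x)^2\frac{B(y)}{B(x)}+g(y)^2\frac{B(x)}{B(y)}.
\]
The others follow from \eqref{eq:cov} and $N\leqslant1$.
\end{proof}

\subsection{Normal approximation}

We use the following case of \cite[Theorem 1.1]{NPR}. Let $G$ be a $\cC^2$ function of a standard real Gaussian vector, with mean $0$ and variance $1$. Then
\begin{equation}\label{eq:NPR}
d_W\bigl(G,\cN(0,1)\bigr)\leqslant\tfrac{\sqrt{10}}2\,\sup|\nabla G|\cdot\sup\|\nabla^2G\|_{\mathrm{op}} .
\end{equation}

\begin{proposition}\label{prop:normal}
Let $\dim H<\infty$, and let $\ell$ be a real linear form on $H$. Suppose that $\|g\|_B\leqslant A$, $\Var[\ell(\bS)]\leqslant A^2$ and $\Var[X(g)]\geqslant A^{-2}$. Put $\delta=\sup|g|/B$ and $v=\Var[X(g)]+\Var[\ell(\bS)]$. Then
\[
d_W\bigl(X(g)+\ell(\bS),\cN(0,v)\bigr)\leqslant C_A\,\delta^{1/4},
\]
where $C_A$ depends only on $A$.
\end{proposition}

\begin{proof}
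Since $X(g)$ is even in $\bS$ and $\ell$ is odd, their sum has variance $v$. For $0<\eps<1$ let $X_\eps$ be $\int g\log(|W|^2+\eps^2)\,\omega$ minus its mean. Lemma \ref{lem:schur} gives
\[
\E|X(g)-X_\eps|^2\leqslant A^2\int_0^\infty\log^2(1+\eps^2/u)\,du=CA^2\eps^2 .
\]
So for $\eps\leqslant\eps_A$, the standard deviation of $X_\eps+\ell(\bS)$ is $\sqrt v+\mathcal O(A\eps)$ and is at least $1/(2A)$.

The function $w\mapsto\log(|w|^2+\eps^2)$ has gradient bounded by $1/\eps$ and Hessian bounded by $2/\eps^2$. By \eqref{eq:frame} and Cauchy--Schwarz, for $s,s'\in H$,
\begin{align*}
|dX_\eps(s)|&\leqslant\eps^{-1}\int|g|\,|\langle s,k_x\rangle|\,\omega\leqslant\eps^{-1}A\,\|s\|,\\
|d^2X_\eps(s,s')|&\leqslant2\eps^{-2}\int|g|\,|\langle s,k_x\rangle\langle s',k_x\rangle|\,\omega\leqslant2\eps^{-2}\delta\,\|s\|\,\|s'\| .
\end{align*}
Applying \eqref{eq:NPR} to $X_\eps+\ell(\bS)$, suitably normalized, we bound the distance in the statement by $C_A(\eps+\delta\eps^{-3})$. Take $\eps=\delta^{1/4}$. If this exceeds $\eps_A$, the claim is trivial because $v\leqslant3A^2$.
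\end{proof}

\section{Bergman kernel at the scale of the curvature}

Fix a compact set $K\subset\Sigma$. There is $t_0>0$ such that the charts $\kappa_x$, $x\in K$, are defined for $|Z|\leqslant3t_0$. They satisfy $\kappa_x^*\omega=(1+\mathcal O(|Z|))\dA$, and $\cc\circ\kappa_x$ is bounded in every $\cC^k$-norm. Put $\D(x,t)=\kappa_x(\{|Z|<t\})$. Decreasing $t_0$, we have
\[
\bB(x,t/2)\subset\D(x,t)\subset\bB(x,2t)\qquad(t\leqslant3t_0).
\]

\subsection{The local scale}

For $d\in\N$ put $J_d(x,t)=\sum_{j=0}^d|\nabla^j\cc(x)|\,t^j$.

\begin{lemma}\label{lem:flat}
There is $\eps_d>0$ such that, if $x\in K$, $t\leqslant t_0$ and $t^{d+1}\leqslant\eps_dJ_d(x,t)$, then
\[
\sup_{\D(x,2t)}\cc\asymp t^{-2}\mu(\D(x,t))\asymp J_d(x,t),
\]
with constants depending only on $d$ and $K$.
\end{lemma}

\begin{proof}
On $|Z|\leqslant2$, the function $\cc(\kappa_x(tZ))$ differs by $\mathcal O(t^{d+1})$ from a polynomial of degree at most $d$ whose norm is comparable to $J_d(x,t)$. On such polynomials, the supremum on $|Z|\leqslant2$ and the $L^1$-norm on $|Z|\leqslant1$ are equivalent norms. Since $\cc\geqslant0$, the claim follows.
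\end{proof}

Suppose that $K$ has type $\rho$, and take $d=\rho-2$. Then $J_d(x,t)\gtrsim t^d$, so the lemma applies to all small $t$. With $r=r_p(x)$ it gives $pr^2J_d(x,r)\asymp1$. This proves the second comparison in \eqref{eq:diag}, and
\begin{equation}\label{eq:r}
p^{-1/2}\lesssim r_p\lesssim p^{-1/\rho},\qquad p\,\cc\,r_p^2\lesssim1\qquad\text{on }K.
\end{equation}
For $R\geqslant1$ and $p\geqslant p(R)$ we also get, with constants independent of $R$,
\begin{equation}\label{eq:growth}
R^2\lesssim p\,\mu(\D(x,Rr))\lesssim R^\rho,\qquad p\,\cc\lesssim R^{\rho-2}r^{-2}\ \text{ on }\D(x,2Rr).
\end{equation}
In particular $r_p\asymp r$ on $\D(x,Rr)$, with constants depending on $R$.

Finally, $pr^2\cc(\kappa_x(rZ))$ differs by $\mathcal O(r|Z|^{\rho-1})$ from a polynomial of degree at most $\rho-2$ and of norm $\asymp1$. So every sequence $x_p\in K$ has a subsequence along which, with $t_p=r_p(x_p)$ and $\iota_p(Z)=\kappa_{x_p}(t_pZ)$,
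\begin{equation}\label{eq:blow}
p\,t_p^2\,\cc\circ\iota_p\longrightarrow P\quad\text{locally uniformly on }\C,
\end{equation}
where $P\geqslant0$ is a nonzero polynomial of degree at most $\rho-2$.

\subsection{Extension of local holomorphic sections}

Here $K$ is arbitrary. A function $\psi\in\cC_c^\infty(\Sigma,\R)$ is \emph{admissible} if $|\ddc\psi|\leqslant\frac p2\mu$. We write $|\cdot|_\psi$, $\|\cdot\|_\psi$ and $B_p^\psi$ for the pointwise norm, the $L^2$-norm and the Bergman kernel function of the metric $h_pe^\psi$. All constants in this subsection are independent of the admissible function $\psi$, and $x\in K$, $t\leqslant t_0$.

\begin{lemma}\label{lem:local}
If $p\,\cc\leqslant At^{-2}$ on $\D(x,2t)$, then $L^p\otimes E$ has a holomorphic frame $e$ on this disc with $C_A^{-1}\leqslant|e|_\psi\leqslant C_A$. For $s\in H_p$ and $y\in\D(x,t)$,
\[
|s(y)|_\psi^2\leqslant C_At^{-2}\int_{\D(x,2t)}|s|_\psi^2\,\omega .
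\]
If moreover $s(x)=0$, then $|s(y)|^2_\psi\leqslant C_At^{-4}\dist(x,y)^2\|s\|_\psi^2$.
\end{lemma}

\begin{proof}
A local weight of $h_pe^\psi$ has Laplacian $\mathcal O(t^{-2})$ on the disc. After subtracting the logarithmic potential of this Laplacian, formed with the kernel $\frac1{2\pi}\log(|Z-Z'|/t)$, we are left with a harmonic function. That potential is bounded, which gives $e$. Now apply the mean value inequality and the Schwarz lemma to $s/e$.
\end{proof}

We recall the H\"ormander--Demailly estimate \cite[Th\'eor\`eme 4.1]{Dem} in dimension one. Let $F$ be a Hermitian holomorphic line bundle with Chern form $\Theta\geqslant0$ on a Riemann surface. Let $\eta$ be a smooth compactly supported $F$-valued $(1,1)$-form with $\Theta>0$ on $\supp\eta$. Then $\eta=\db v$ for an $F$-valued $(1,0)$-form $v$ with $\int|v|^2\leqslant C\int|\eta/\Theta|^2\Theta$, where $C$ is absolute. The required complete K\"ahler metric exists on every Riemann surface.

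We say that $\D(x,t)$ is \emph{$A$-flat} if $\sup_{\D(x,2t)}\cc\leqslant At^{-2}\mu(\D(x,t))$.

\begin{lemma}\label{lem:ext}
Let $p\gg1$, and let $\D(x,t)$ be $A$-flat with $p\,\mu(\D(x,t))\geqslant12$. Let $s_0$ be a square-integrable holomorphic section on $\D(x,2t)$, and let $y_1,y_2\in\D(x,t/2)$. Then there is $s\in H_p$ with $s(y_i)=s_0(y_i)$ for $i=1,2$ and
\[
\|s\|_\psi\leqslant\|s_0\|_{\psi,\D(x,2t)}+C_A\|s_0\|_{\psi,\D(x,2t)\setminus\D(x,t)} .
\]
The same holds for $\cF_P$, with $\C$ and $P$ in place of $\Sigma$ and $p\,\cc$, for discs of any radius.
\end{lemma}

\begin{proof}
We first compensate the curvature of $E$ and of the holomorphic tangent bundle $T\Sigma$. By ($\alpha$), $c_1(E)+c_1(T\Sigma)\geqslant-C_1\omega$ for some $C_1>0$. Choose $\chi_0\in\cC_c^\infty(\Sigma,[0,1])$ with $\chi_0+\cc\geqslant1$ and $\chi_0\cc\not\equiv0$. Solve $\ddc u_0=\chi_0(C_1\omega-C_2\mu)$ on $\overline\Sigma$, where $C_2$ makes the right side integrate to zero. Then $u_0$ is bounded, and for $p\gg1$,
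\begin{equation}\label{eq:u0}
\tfrac p4\mu+\ddc u_0+c_1(E)+c_1(T\Sigma)\geqslant0\quad\text{on }\Sigma .
\end{equation}

Next we construct a weight with poles at $y_1,y_2$. Take $\chi\in\cC_c^\infty(\D(x,2t),[0,1])$ equal to $1$ on $\D(x,t)$, with $|d\chi|\lesssim t^{-1}$. Put $\nu_1=\chi\mu/\int\chi\mu$. Then $3\nu_1\leqslant\frac p4\mu$, and $\nu_1\leqslant C_At^{-2}\omega$ by flatness. Let $\nu_2$ be a smooth probability measure supported in $\D(x,3t)$, with density $\lesssim t^{-2}$ everywhere and $\gtrsim t^{-2}$ on $\D(x,2t)$. The measure
\[
\nu=\delta_{y_1}+\delta_{y_2}+\nu_2-3\nu_1
\]
has total mass zero. Its Green potential $u$ on $\overline\Sigma$ solves $\ddc u=\nu$. Let $\bar d$ be a Riemannian distance on $\overline\Sigma$. The Green function differs from $\log\bar d^{\,2}$ by a bounded function, so
\[
u(z)=\int\log\frac{\bar d(z,w)^2}{(t+\bar d(z,x))^2}\,d\nu(w)+\mathcal O(1).
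\]
The integrand is bounded above for $w\in\D(x,3t)$. Its integrals against $\nu_1$ and $\nu_2$ are at least $-C_A$, by the density bounds. For $w=y_i$ it is bounded below when $z\notin\D(x,t)$. Hence $u\leqslant C_A$ everywhere, and $u\geqslant-C_A$ on $\D(x,2t)\setminus\D(x,t)$.

On $\Sigma\setminus\{y_1,y_2\}$, equip $F=L^p\otimes E\otimes T\Sigma$ with the metric induced by $h_pe^{\psi-u-u_0}$ and $\omega$. By admissibility and \eqref{eq:u0}, its Chern form is at least $\frac p4\mu+\nu_2-3\nu_1\geqslant\nu_2$. The $F$-valued $(1,0)$-forms are the sections of $L^p\otimes E$. So we can solve $\db v=s_0\db\chi$ with
\[
\int|v|^2_\psi\,e^{-u}\omega\leqslant C_A\int_{\D(x,2t)\setminus\D(x,t)}|s_0|_\psi^2\,\omega .
\]
As $u\leqslant C_A$, the same bound holds for $\|v\|_\psi^2$. Near $y_i$, the section $v$ is holomorphic off $y_i$ and $e^{-u}\gtrsim\dist(\cdot,y_i)^{-2}$, so $v$ extends by zero at $y_i$. Take $s=\chi s_0-v$.

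On $\C$, use $u_0=0$ and the Green function $\log|z-w|^2$.
\end{proof}

Applying Lemma \ref{lem:ext} to the frame of Lemma \ref{lem:local}, we obtain
\begin{equation}\label{eq:twosided}
B_p^\psi(x)\asymp t^{-2}\quad\text{if $\D(x,t)$ is $A$-flat and }12\leqslant p\,\mu(\D(x,t))\leqslant A,
\end{equation}
with constants depending on $A$.

\subsection{Scaling limits}

The next proof uses rescaling and normal families in the manner of Berman \cite{Ber}.

\begin{proposition}\label{prop:scaling}
Let $x_p\in K$ and $t_p\to0$ satisfy \eqref{eq:blow} along a subsequence, for a nonzero polynomial $P\geqslant0$. Then, in suitable unit frames,
\[
t_p^2\,B_p(\iota_pZ,\iota_pZ')\longrightarrow B_P(Z,Z')\quad\text{locally uniformly on }\C^2 .
\]
Likewise, if nonnegative polynomials $P_j$ of bounded degree converge to $P$, then $N_{P_j}\to N_P$ locally uniformly.
\end{proposition}

\begin{proof}
The local weight of $h_p$, pulled back by $\iota_p$, has Laplacian converging to $2P$ locally uniformly. Let $R_p\to\infty$ slowly. As in Lemma \ref{lem:local}, there is a frame $e_p$ on $\D(x_p,R_pt_p)$ with $|e_p|^2\circ\iota_p=(1+o(1))e^{-\phi_P}$ uniformly. Represent $s\in H_p$ by the function $G=t_p\,(s/e_p)\circ\iota_p$, and let $\cK_p$ be the reproducing kernel in this representation.

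If $\|s_p\|\leqslant M$, a subsequence of the functions $G_p$ converges locally uniformly to some $G\in\cF_P$ with $\|G\|\leqslant M$. Hence $\limsup\cK_p(Z,Z)\leqslant\cK_P(Z,Z)$.

Conversely, fix $G\in\cF_P$ and $Z\in\C$, and let $R$ be large. For $p\geqslant p(R)$, the disc $\D(x_p,Rt_p)$ is $A$-flat with $A$ depending only on $\deg P$, and its $p\mu$-measure is at least $12$. Lemma \ref{lem:ext} gives $s_p$ with $G_p(Z)=G(Z)$ and
\[
\limsup\|s_p\|\leqslant\|G\|+C_A\|G\|_{\{|Z'|>R\}} .
\]
Letting $R\to\infty$, we get $\cK_p(Z,Z)\to\cK_P(Z,Z)$.

Any limit $G$ of the functions $\cK_p(\cdot,Z)$ now satisfies $\|G\|^2\leqslant\cK_P(Z,Z)=G(Z)$. This forces $G=\cK_P(\cdot,Z)$. By Montel's theorem the convergence is locally uniform in both variables. The same proof on $\C$ gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:tight}
Let $K$ have finite type, and put
\[
T_p(R)=\sup_{x\in K}\int_{\Sigma\setminus\D(x,Rr_p(x))}N_p(x,y)^2B_p(y)\,\omega(y).
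\]
Then $\lim_{R\to\infty}\limsup_{p\to\infty}T_p(R)=0$.
\end{corollary}

\begin{proof}
Otherwise there are $\eps>0$, a subsequence, points $x_p$ and radii $R_p\to\infty$ for which the integral exceeds $\eps$. We may assume \eqref{eq:blow}. The integral over all of $\Sigma$ equals $1$. For fixed $R$, the integral over $\D(x_p,Rt_p)$ tends to $\int_{|Z|<R}N_P(0,Z)^2B_P(Z)\dA$, which tends to $1$ as $R\to\infty$. This is a contradiction.
\end{proof}

\subsection{Uniform estimates: proof of Theorem \ref{thm:berg}}

By Lemma \ref{lem:flat} and \eqref{eq:growth}, we may apply \eqref{eq:twosided} with $t$ a fixed large multiple of $r_p(x)$. Thus
\begin{equation}\label{eq:Bpsi}
B_p^\psi\asymp r_p^{-2}\quad\text{on $K$, uniformly in the admissible function }\psi .
\end{equation}
This completes the proof of \eqref{eq:diag}. For \eqref{eq:sep}, write $r=r_p(x)$ and $d=\dist(x,y)$, and note that
\begin{equation}\label{eq:max}
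1-N_p(x,y)^2=\max\bigl\{|s(y)|^2/B_p(y):\ s(x)=0,\ \|s\|=1\bigr\}.
\end{equation}
If $d<r/2$, Lemma \ref{lem:local} and \eqref{eq:Bpsi} bound this by $Cd^2/r^2$. This gives the upper bound.

Suppose that $d\geqslant4Rr$ with $R\geqslant1$. Then $r_p(y)\leqslant5d/4$, so $\D(y,r_p(y)/8)$ is disjoint from $\D(x,Rr)$. Apply Lemma \ref{lem:local} to $k_x$ on the former disc. We obtain
\begin{equation}\label{eq:far}
N_p(x,y)^2=|k_x(y)|^2/B_p(y)\lesssim T_p(R)\qquad\text{if }d\geqslant4Rr .
\end{equation}
Fix $R$ so large that $N_p^2\leqslant1/2$ in this range for $p\gg1$.

If $d<4Rr$, let $t$ be a fixed multiple of $r$ with $t\geqslant16Rr$ and $p\mu(\D(x,t))\geqslant12$. Apply Lemma \ref{lem:ext} to $s_0=Ze$ and the points $x,y$, where $e$ is the frame of Lemma \ref{lem:local}. We get $s$ with $s(x)=0$, $|s(y)|\gtrsim d$ and $\|s\|^2\lesssim r^4$. Since $B_p(y)\lesssim r^{-2}$, \eqref{eq:max} gives $1-N_p^2\gtrsim d^2/r^2$. \qed

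\section{Number variance}

In this section $f\in\cC^n_c(\Sigma,\R)$ is any nonzero function whose support has type $\rho=2n$, and $\sigma_p^2=\Var[X_p(f)]$. By \eqref{eq:PL} this covers \eqref{H}. Let $K$ be a compact neighbourhood of $\supp f$ of type $\rho$. By \eqref{eq:diag} and \eqref{eq:r},
\begin{equation}\label{eq:V}
\|f\|_p^2\asymp V_p\gtrsim p^{-1},\qquad\sup_Kr_p^{2n+2}=o(p^{-1}).
\end{equation}

\subsection{Order of the variance: proof of Theorem \ref{thm:var}\,(i)}

For $x\in K$ and $r=r_p(x)$ put
\[
M_p(x)=r^n+\sum_{j<n}r^j|\nabla^jf(x)| .
\]

\begin{lemma}\label{lem:M}
We have $\int_KM_p^2r_p^2\,\omega\lesssim V_p$ and
\begin{equation}\label{eq:M}
M_p(x)^2r^4\lesssim\int_{\bB(x,r/2)}f^2r_p^2\,\omega+r^{2n+4}.
\end{equation}
\end{lemma}

\begin{proof}
On $\bB(x,r/2)$ we have $r_p\asymp r$, and $f$ differs from its Taylor polynomial $Q_x$ by $\mathcal O(r^n)$. So \eqref{eq:M} follows from the equivalence of norms on polynomials of degree less than $n$. Divide \eqref{eq:M} by $r^2$ and integrate in $x$. If $y\in\bB(x,r_p(x)/2)$, then $x\in\bB(y,r_p(y))$ by the Lipschitz property. Fubini's theorem and \eqref{eq:V} give the first claim.
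\end{proof}

The upper bound $\sigma_p^2\lesssim V_p$ is Lemma \ref{lem:schur}. For the lower bound we estimate one term of \eqref{eq:chaos} with $k$ large. Write $d=\dist(x,y)$ and $r=r_p(x)$, with $x\in\supp f$. The constants $C$ and $\eps$ below do not depend on $k$.

By \eqref{eq:sep} there is $\theta<1$ with $N_p^2\leqslant\theta$ for $y\in K$ and $d\geqslant r$. By Lemma \ref{lem:schur}, these pairs contribute at most $C\theta^{k-1}V_p$ to $I_k(f)$ in absolute value.

For $d<r$, \eqref{eq:sep} gives $1-Cd^2/r^2\leqslant N_p^2\leqslant e^{-\eps d^2/r^2}$. Hence
\[
\int_{\bB(x,r)}N_p^{2k}\,\omega(y)\geqslant\frac{r^2}{Ck},\qquad\int_{\bB(x,r)}N_p^{2k}\,\frac dr\,\omega(y)\leqslant\frac{Cr^2}{k^{3/2}} .
\]
In this range $|f(y)-f(x)|\leqslant CM_p(x)\,d/r$ by Taylor's formula, and $|f(x)|\leqslant M_p(x)$. Using Lemma \ref{lem:M}, we obtain
\[
I_k(f)\geqslant\bigl(C^{-1}k^{-1}-Ck^{-3/2}-C\theta^{k-1}\bigr)V_p .
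\]
Fix $k$ for which the bracket is positive. All terms of \eqref{eq:chaos} are nonnegative, so $\sigma_p^2\geqslant k^{-2}I_k(f)\gtrsim V_p$. \qed

\subsection{Leading term: proof of Theorem \ref{thm:var}\,(ii)}

By \eqref{eq:MO} and Proposition \ref{prop:scaling}, $\cV$ is continuous on pairs of polynomials of bounded degree with $P\geqslant0$, $P\neq0$. It is invariant under rotations, and for $t>0$,
\begin{equation}\label{eq:Vscale}
\cV(P,Q)=t^2\,\cV\bigl(t^2P(t\,\cdot),Q(t\,\cdot)\bigr),\qquad\cV(1,1)=2\pi\zeta(3).
\end{equation}
The second identity holds because $N_P(0,Z)^2=e^{-|Z|^2/2}$ for $P=1$.

Let $x\in\supp f$, $r=r_p(x)$ and $\widetilde P=pr^2P_x(r\,\cdot)$. Then
\begin{equation}\label{eq:Vx}
\cV(pP_x,Q_x)=r^2f(x)\int_\C\Li_2\bigl(N_{\widetilde P}(0,Z)^2\bigr)\,Q_x(rZ)\dA .
\end{equation}
The polynomials $\widetilde P$ have norm $\asymp1$, and $|Q_x(rZ)|\lesssim M_p(x)(1+|Z|)^n$. So \eqref{eq:MO} gives
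\begin{equation}\label{eq:Vbound}
|\cV(pP_x,Q_x)|\lesssim M_p(x)^2r^2 .
\end{equation}
Moreover the part $|Z|>R$ of \eqref{eq:Vx} is at most $\eps(R)M_p(x)^2r^2$, where $\eps(R)\to0$ as $R\to\infty$.

In the double integral \eqref{eq:chaos}, consider the pairs with $y\notin\D(x,Rr)$. By Cauchy--Schwarz, their contribution is at most
\begin{multline*}
\zeta(2)\Bigl(\iint_{y\notin\D(x,Rr)}N_p^2f(x)^2\frac{B_p(y)}{B_p(x)}\Bigr)^{1/2}\Bigl(\iint N_p^2f(y)^2\frac{B_p(x)}{B_p(y)}\Bigr)^{1/2}\\
\leqslant\zeta(2)\,T_p(R)^{1/2}\|f\|_p^2 .
\end{multline*}

It remains to compare the two parts with $|Z|<R$, for fixed $R$. There, $\widetilde P(Z)-pr^2\cc(\kappa_x(rZ))=\mathcal O(pr^{\rho+2})=o(1)$. Both parts of Proposition \ref{prop:scaling}, applied along arbitrary sequences $x_p$, show that
\[
N_p(x,\kappa_x(rZ))-N_{\widetilde P}(0,Z)\longrightarrow0
\]
uniformly in $x$ and $|Z|<R$. Also $f(\kappa_x(rZ))=Q_x(rZ)+\mathcal O(r^n)$. So the two integrands in $x$ differ by $o(1)M_p^2r^2+\mathcal O(|f|\,r^{n+2})$. This integrates to $o(V_p)$, by Lemma \ref{lem:M}, Cauchy--Schwarz and \eqref{eq:V}. Letting $p\to\infty$ and then $R\to\infty$, we find
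\[
\sigma_p^2=\int_{\supp f}\cV(pP_x,Q_x)\,\omega(x)+o(V_p).
\]
Together with (i), this proves (ii). \qed

\section{Central limit theorem and its failure}

We keep the notation of Section 4. Put $g_p=f/\sigma_p$, so that $\widehat Y_p=X_p(g_p)$. By Theorem \ref{thm:var}\,(i) and \eqref{eq:diag},
\begin{equation}\label{eq:g}
\|g_p\|_p\asymp1,\qquad\sup|g_p|/B_p\asymp\sup|g_p|\,r_p^2\asymp\lambda_p .
\end{equation}

\subsection{Gaussian fluctuations}

Theorem \ref{thm:clt}\,(i) follows at once from \eqref{eq:g} and Proposition \ref{prop:normal} with $\ell=0$.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
First let $g\in\cC_c^\infty(\Sigma_2)$ be nonzero, and apply Section 4 to $g\cc$, with $\rho=2$. Taking $t=(p\cc(x))^{-1/2}$ in \eqref{eq:Vscale}, we get $p\,\cV(pP_x,Q_x)\to2\pi\zeta(3)g(x)^2\cc(x)$ uniformly. Also $\lambda_p\asymp p^{-1/2}$. Therefore
\begin{equation}\label{eq:basic}
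\sqrt p\,X_p(g\cc)\longrightarrow\cN\Bigl(0,\ 2\pi\zeta(3)\int g^2\cc\,\omega\Bigr)
\end{equation}
in distribution, and the variances converge.

Let $K$ be a compact neighbourhood of $\supp f$. In case (a), take $K$ of finite type and set $q=2$. In both cases $f=g\cc$ with $g\in L^q(\mu)$. This $g$ is an $L^q(\mu)$-limit of smooth functions with compact support in $\Sigma_2\cap K$. So \eqref{eq:basic} extends to $g$ once we show that, for all $g\in L^q(\mu)$ supported in $K$,
\begin{equation}\label{eq:apriori}
\limsup_{p\to\infty}p\Var[X_p(g\cc)]\leqslant C\|g\|^2_{L^q(\mu)} .
\end{equation}
In case (a), $B_p\gtrsim p\cc$ on $K$ by \eqref{eq:diag}, and \eqref{eq:apriori} follows from Lemma \ref{lem:schur}.

In case (b), choose $\eps>0$ with $(1-\eps)(1-1/q)>1/2$, and $d\in\N$ with $\eps(d+3)>2$. Put $U_p=\{x\in K:\ p\cc(x)\geqslant p^\eps\}$. For $x\in U_p$ define $t$ by $pt^2J_d(x,t)=M$, where $M$ is a large constant. Then
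\[
t^2\leqslant\frac M{p\cc(x)}\leqslant Mp^{-\eps},\qquad\frac{t^{d+1}}{J_d(x,t)}=\frac{pt^{d+3}}M\longrightarrow0 .
\]
Lemma \ref{lem:flat} and \eqref{eq:twosided} give $B_p(x)\gtrsim t^{-2}\gtrsim p\cc(x)$. Hence $p\Var[X_p(g\cc\one_{U_p})]\lesssim\|g\|^2_{L^2(\mu)}$.

On the remaining set, $\mu(K\setminus U_p)\lesssim p^{\eps-1}$. The last bound of Lemma \ref{lem:schur} and H\"older's inequality give
\[
\Var[X_p(g\cc\one_{K\setminus U_p})]\lesssim\|g\|^2_{L^q(\mu)}\,p^{-2(1-\eps)(1-1/q)}=o(p^{-1}).
\]
This proves \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}\,(iii) and Corollary \ref{cor:four}]
If $\cI(\varphi)<\infty$, Theorem \ref{thm:energy} gives the variance and the central limit theorem. If $\cI(\varphi)=\infty$, then $pV_p\to\infty$ by Fatou's lemma, since $pr_p^2\to2/\cc$. This proves (iii). If in addition $\rho\leqslant4$, then $\lambda_p^2\lesssim1/(pV_p)\to0$ by \eqref{eq:r}.

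If $f(x)\neq0$ and $\rho_x=\rho$, then $\sup|f|r_p^2\asymp p^{-2/\rho}$ by \eqref{eq:diag}. So $\lambda_p^{-2}\asymp p^{4/\rho}\sigma_p^2$, and the last assertion follows from Theorem \ref{thm:clt}, whose proof is completed next.
\end{proof}

\subsection{Heavy tails: proof of Theorem \ref{thm:clt}\,(ii)}\label{ss:tails}

Let $x_p\in\supp f$ and $t_p=r_p(x_p)$. By \eqref{eq:M} and \eqref{eq:V}, $M_p(x_p)t_p^2/\sigma_p$ is bounded and $t_p^{n+2}=o(\sigma_p)$. So along a subsequence we have \eqref{eq:blow} and
\begin{equation}\label{eq:profile}
t_p^2\,g_p\circ\iota_p\longrightarrow Q\quad\text{locally uniformly},
\end{equation}
with $Q$ a polynomial of degree less than $n$. We call $(P,Q)$ a \emph{profile} of the sequence $x_p$.

In the situation of (ii), pass to a subsequence with $\lambda_p\gtrsim1$, and let $x_p$ maximize $|f|r_p^2$. By \eqref{eq:g}, the profile has $Q(0)\neq0$. Put $a=\deg P\leqslant\rho-2$ and $b=\deg Q$.

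\smallskip
\emph{Step 1: perturbation of the metric.} Choose a closed disc $\Omega\subset\C$ on which the top degree parts of $P$ and $Q$ do not vanish. Replacing $\varphi$ by $-\varphi$ if necessary, we have $P\asymp R^a$ and $Q\asymp R^b$ on $R\Omega$ for all large $R$. From now on $R$ is large, $p\geqslant p(R)$, and all constants are independent of both $R$ and $p$.

Fix a nonzero smooth function $\chi\geqslant0$ supported in the interior of $\Omega$. Put $\Lambda=R^{a+2}$ and $\Omega_p=\iota_p(R\Omega)$, and define $\psi$, supported in $\Omega_p$, by
\[
\psi(\iota_pZ)=\eps\Lambda\,\chi(Z/R).
\]
Its Laplacian in $Z$ is $\mathcal O(\eps R^a)$, while $pt_p^2\cc\circ\iota_p\asymp R^a$ on $R\Omega$. So for a small fixed $\eps>0$, the function $\theta\psi$ is admissible for every $\theta\in[0,1]$.

Let $\P^\psi$ be the standard Gaussian measure on $H_p$ for the norm $\|\cdot\|_\psi$. Take an orthonormal basis $S_j$ of $H_p$ that is orthogonal for this norm, and put $\vartheta_j=\|S_j\|_\psi^2\geqslant1$. Under $\P^\psi$ the coordinates of $\bS_p$ in this basis are independent, with variances $1/\vartheta_j$.

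\smallskip
\emph{Step 2: relative entropy.} Differentiating the logarithm of the Gram determinant of $\|\cdot\|_{\theta\psi}$ in $\theta$, we get
\[
\sum_j\log\vartheta_j=\int_0^1\int_\Sigma\psi\,B_p^{\theta\psi}\,\omega\,d\theta .
\]
On each disc $\iota_p(\{|Z|\leqslant CR\})$ we have $p\cc\lesssim t_p^{-2}R^a$. By the definition of $r_p$, it follows that $r_p^{-2}\lesssim t_p^{-2}R^a$ on $\Omega_p$. The area of $\Omega_p$ is $\mathcal O(t_p^2R^2)$, so \eqref{eq:Bpsi} gives
\begin{equation}\label{eq:ent}
\operatorname{Ent}(\P^\psi\,|\,\P)=\sum_j\bigl(\log\vartheta_j-1+\vartheta_j^{-1}\bigr)\leqslant\sum_j\log\vartheta_j\lesssim\Lambda^2 .
\end{equation}

\emph{Step 3: shift of the mean.} Put
\[
\varrho=\frac{\E^\psi|\bS_p|^2_{h_p}}{B_p}=\frac{\sum_j\vartheta_j^{-1}|S_j|_{h_p}^2}{B_p}=e^{-\psi}\frac{B_p^\psi}{B_p} .
\]
Then $\varrho\leqslant1$, and $\varrho\asymp e^{-\psi}$ on $K$ by \eqref{eq:Bpsi}. Viewing $\widehat Y_p$ as a fixed function on $H_p$, we have
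\[
\E^\psi[\widehat Y_p]=\int g_p\log\varrho\;\omega .
\]
On $\Omega_p$ we have $t_p^2g_p\asymp R^b$ and $\log\varrho\leqslant C-\psi$. Therefore
\[
\int_{\Omega_p}g_p\log\varrho\;\omega\leqslant CR^{b+2}-C^{-1}R^{b+2}\Lambda .
\]
On $K\setminus\Omega_p$ we have $\varrho\asymp1$, so $\log^2\varrho\lesssim1-\varrho$. By \eqref{eq:ent},
\[
\int_\Sigma(1-\varrho)B_p\,\omega=\sum_j(1-\vartheta_j^{-1})\leqslant\sum_j\log\vartheta_j\lesssim\Lambda^2 .
\]
By Cauchy--Schwarz and \eqref{eq:g}, $\int_{K\setminus\Omega_p}|g_p\log\varrho|\,\omega\lesssim\|g_p\|_p\,\Lambda\lesssim\Lambda$. Hence there is $\eps_1>0$ such that, for $R$ large,
\[
\E^\psi[\widehat Y_p]\leqslant-2\eps_1R^{b+2}\Lambda=-2\eps_1R^{a+b+4}.
\]

\emph{Step 4: conclusion.} Apply Lemma \ref{lem:schur} to the metric $h_pe^\psi$. With \eqref{eq:Bpsi}, it shows that the variance of $\widehat Y_p$ under $\P^\psi$ is bounded. By Chebyshev's inequality, the event $\mathcal A=\{\widehat Y_p\leqslant-\eps_1R^{a+b+4}\}$ has $\P^\psi(\mathcal A)\geqslant1/2$. The entropy inequality
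\[
\P^\psi(\mathcal A)\log\frac1{\P(\mathcal A)}\leqslant\operatorname{Ent}(\P^\psi\,|\,\P)+\log2
\]
and \eqref{eq:ent} give $\P(\mathcal A)\geqslant\exp(-C\Lambda^2)$. The event is defined by a closed condition, so letting $p\to\infty$ we obtain
\[
\P\bigl(Y\leqslant-\eps_1R^{a+b+4}\bigr)\geqslant\exp\bigl(-CR^{2a+4}\bigr)\qquad\text{for all large }R.
\]
Since $\frac{2a+4}{a+b+4}\leqslant\frac{2\rho}{\rho+2}<2$, this proves (ii). The equivalence in Theorem \ref{thm:clt} follows from (i) and (ii). \qed

\subsection{Limit laws: proof of Theorem \ref{thm:laws}}

\begin{lemma}\label{lem:conv}
Let $x_p^j\in K$ and $t_p^j\asymp r_p(x_p^j)$ be finitely many sequences satisfying \eqref{eq:blow} and \eqref{eq:profile}, with limits $(P_j,Q_j)$. Here $g_p$ may be any sequence of functions. Assume that $\dist(x_p^i,x_p^j)/t_p^j\to\infty$ for $i\neq j$. Then, for fixed $R$, the variables $X_p\bigl(g_p\one_{\D(x_p^j,Rt_p^j)}\bigr)$ converge jointly in distribution to independent copies of
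\[
\int_{|Z|<R}Q_j\,\bigl(\log|W_{P_j}|^2+\gamma\bigr)\dA ,
\]
and their covariances converge.
\end{lemma}

\begin{proof}
By \eqref{eq:cov},
\[
\E\bigl(\log|W_p(y)|^2-\log|W_p(y')|^2\bigr)^2=2\Li_2(1)-2\Li_2\bigl(N_p(y,y')^2\bigr).
\]
So, by Proposition \ref{prop:scaling}, each integral is approximated in mean square by a Riemann sum over a fixed grid in the variable $Z$, uniformly for large $p$. The same is true of the limits.

The values of $W_p$ on the grids form a Gaussian vector. In suitable frames its covariance matrix converges, by Proposition \ref{prop:scaling}. The blocks between different grids tend to zero, by \eqref{eq:far} and Corollary \ref{cor:tight}. So the Riemann sums converge jointly in distribution, with independent limits. The covariances converge by \eqref{eq:cov}.
\end{proof}

We now extract profiles one after another, as in the concentration-compactness method. Suppose that $x_p^1,\dots,x_p^{j-1}$ have been chosen, and put
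\[
U_p^{j,R}=\bigcup_{i<j}\D\bigl(x_p^i,Rr_p(x_p^i)\bigr),\qquad\delta_j=\lim_{R\to\infty}\limsup_{p\to\infty}\sup_{\Sigma\setminus U_p^{j,R}}|g_p|\,r_p^2 .
\]
If $\delta_j=0$, we stop. Otherwise we pass to a subsequence and choose $x_p^j\in\supp f$ with a profile $(P_j,Q_j)$, such that $|Q_j(0)|\geqslant\delta_j/2$ and $\dist(x_p^i,x_p^j)/r_p(x_p^i)\to\infty$ for $i<j$. The remark after \eqref{eq:growth} shows that $\dist(x_p^i,x_p^j)/r_p(x_p^j)\to\infty$ as well. If the process does not stop, we pass to a diagonal subsequence.

For fixed $j$ and $R$, the discs forming $U_p^{j,R}$ are disjoint when $p$ is large. By Proposition \ref{prop:scaling}, \eqref{eq:g} and \eqref{eq:M},
\[
\mathcal M:=\sum_j\int_\C\frac{Q_j^2}{B_{P_j}}\dA\leqslant\limsup_{p\to\infty}\|g_p\|_p^2<\infty,\qquad\sum_j\delta_j^2\lesssim\mathcal M .
\]
Let $R_p\to\infty$, and let $j_p$ tend to infinity or be the index at which we stopped. If these sequences grow slowly enough, $U_p=U_p^{j_p,R_p}$ satisfies
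\[
\|g_p\one_{U_p}\|_p^2\to\mathcal M,\qquad\sup_{\Sigma\setminus U_p}|g_p|/B_p\to0 .
\]
By the first relation, $\limsup_p\|g_p\one_{U_p\setminus U_p^{j,R}}\|_p$ is arbitrarily small for suitable fixed $j$ and $R$. Lemmas \ref{lem:schur} and \ref{lem:conv} then give $X_p(g_p\one_{U_p})\to\sum_jX(P_j,Q_j)$ in distribution.

Put $X_p'=X_p(g_p\one_{\Sigma\setminus U_p})$, and pass to a subsequence with $\Var[X_p']\to v$. If $v=0$, we are done. Otherwise, apply Proposition \ref{prop:normal} to nonzero multiples of $X_p'$, with $\ell$ any real linear combination of the real and imaginary parts of $W_p$ on the grids of Lemma \ref{lem:conv}. By the Cram\'er--Wold theorem, $X_p'$ converges to $\cN(0,v)$ jointly with these values, and is independent of them in the limit. Since $X_p(g_p\one_{U_p})$ is approximated in mean square by Riemann sums over such grids, the theorem follows. \qed

\section{Vanishing points and curves}

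\subsection{Elliptic points: proof of Theorem \ref{thm:points}}

Near an elliptic point $x$ we have $\cc\asymp|Z|^{\rho_x-2}$ and $|f|\lesssim|Z|^{m}$, where $m=\min\{m_x,\rho_x/2\}$. If $\alpha>1$, then $2m+4>\rho_x$ at every such point, so $f^2/\cc$ is integrable. This gives (i).

Now let $\alpha\leqslant1$, and put $t=p^{-1/\rho_x}$. For $x\in F$ we have $m=m_x$. By \eqref{eq:diag}, near $x$,
\[
r_p\lesssim\min\{t,\ p^{-1/2}|Z|^{1-\rho_x/2}\},\qquad M_p\lesssim(t+|Z|)^m .
\]
Therefore
\begin{equation}\label{eq:pt}
f^2r_p^2\leqslant M_p^2r_p^2\lesssim p^{-1}(t+|Z|)^{2m+2-\rho_x}.
\end{equation}
Away from these points, $M_p^2r_p^2\lesssim p^{-1}$ on $\supp f$.

\smallskip
\emph{The case $\alpha=1$.} We use Theorem \ref{thm:var}\,(ii). By \eqref{eq:Vbound} and \eqref{eq:pt}, the complement of the annuli $t\log p\leqslant|Z|\leqslant1/\log p$ around the points of $F$ contributes $\mathcal O(p^{-1}\log\log p)$.

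Let $y=\kappa_x(Z)$ lie in such an annulus, and put $t'=(p\cc(y))^{-1/2}$. Then $t'=o(|Z|)$, $|\nabla^j\cc(y)|\lesssim\cc(y)|Z|^{-j}$ and $|\nabla^jf(y)|\lesssim|Z|^{m-j}$. So, uniformly in $y$,
\[
pt'^2P_y(t'\,\cdot)\to1,\qquad|Z|^{-m}Q_y(t'\,\cdot)-Q^x(Z/|Z|)\to0 .
\]
By \eqref{eq:Vscale} and $2m+4=\rho_x$,
\[
\cV(pP_y,Q_y)=\frac{2\pi\zeta(3)}{p\,|Z|^2}\Bigl(\frac{(Q^x)^2}{P^x}\Bigl(\frac Z{|Z|}\Bigr)+o(1)\Bigr).
\]
Integrating over the annuli gives the variance formula, since $\log(1/t)=\rho_x^{-1}\log p$. By \eqref{eq:pt} and $r_p\lesssim t$, we have $\sup f^2r_p^4\lesssim p^{-1}$. Hence $\lambda_p\lesssim(\log p)^{-1/2}\to0$.

\smallskip
\emph{The case $\alpha<1$.} For $x\in F$, the constant sequence $x_p=x$ with scale $t$ satisfies \eqref{eq:blow} and \eqref{eq:profile} for $g_p=p^{\alpha/2}f$, with limit $(P^x,Q^x)$. Let $U_p^R$ be the union of the discs $\D(x,Rp^{-1/\rho_x})$, $x\in F$. For these points $2m+4-\rho_x\leqslant-2$, so \eqref{eq:pt} gives
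\[
\|g_p\one_{\Sigma\setminus U_p^R}\|_p^2\lesssim R^{-2}+o(1),
\]
where the points outside $F$ enter only the term $o(1)$. By Proposition \ref{prop:scaling}, it follows that $0<\int(Q^x)^2/B_{P^x}\dA<\infty$ and $V_p\asymp p^{-\alpha}$. Lemmas \ref{lem:schur} and \ref{lem:conv} give the stated convergence.

Finally, at a point $\kappa_x(tZ)$ with $Q^x(Z)\neq0$ we have $|f|r_p^2\asymp t^{m+2}=p^{-\alpha/2}$. So $\lambda_p\gtrsim1$, and the limit is not Gaussian by Theorem \ref{thm:clt}\,(ii). \qed

\subsection{Curves: proof of Theorem \ref{thm:curves}}

We use Theorem \ref{thm:var}\,(ii) again. The complement of a fixed tubular neighbourhood of $\Gamma$ contributes $\mathcal O(p^{-1})$. Inside it, put $t=(p\,a(s))^{-1/\rho}$ and $y=t\tau$. By \eqref{eq:diag} and \eqref{eq:Vbound},
\[
|\cV(pP_x,Q_x)|\lesssim r_p(x)^2\lesssim t^2(1+|\tau|)^{2-\rho}.
\]
The right side is integrable in $\tau$, since $\rho\geqslant4$. For fixed $(s,\tau)$ we have, up to a rotation, $pt^2P_x(tZ)\to(\tau+\operatorname{Im}Z)^{\rho-2}$ and $Q_x(tZ)\to f(s,0)$. By \eqref{eq:Vscale},
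\[
t^{-2}\,\cV(pP_x,Q_x)\longrightarrow f(s,0)^2\,\cV\bigl((\tau+\operatorname{Im}Z)^{\rho-2},1\bigr).
\]
The area element is $t\,(1+\mathcal O(|y|))\,ds\,d\tau$, so dominated convergence gives the variance formula and $\beta_\rho<\infty$. We have $\beta_\rho>0$ because $\cV(P,1)>0$ for every $P$. By \eqref{eq:r}, $\lambda_p\lesssim p^{-2/\rho}p^{3/(2\rho)}=p^{-1/(2\rho)}$, so the central limit theorem holds. \qed

\end{document}
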